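# A short proof of the Gardner phase diagram for the Ising pure p-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that the Parisi measure of the Ising pure $p$-spin glass, $p\ge3$, passes through exactly three phases as the temperature is lowered. That proof is long and computer-assisted. We give a short proof of the full theorem that can be checked by hand.

## 1. Introduction

Fix an integer $p\ge3$ and put $P=p-1$. The Ising pure $p$-spin glass without external field has covariance function $\xi(u)=\beta^2u^p$. Let $\mu_\beta$ be its Parisi measure, the unique minimizer of the Parisi functional.

**Theorem.** *There are unique $0<\beta_1<\beta_2<\infty$ such that:*

1. *$\mu_\beta=\delta_0$ if and only if $\beta\le\beta_1$;*
2. *$\mu_\beta=m\delta_0+(1-m)\delta_q$ with $0<m,q<1$ if and only if $\beta_1<\beta\le\beta_2$;*
3. *for $\beta>\beta_2$, $\operatorname{supp}\mu_\beta=\{0\}\cup[q_\beta,q'_\beta]$ with $0<q_\beta<q_\beta'<1$, and $\mu_\beta$ has a smooth density on $(q_\beta,q'_\beta)$.*

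**Previous work.** This picture was predicted by Gardner [G]. Zhou proved part 1 and the existence of a two-atom interval in [Z1], and the whole theorem in [Z2]. To my knowledge, [Z2] is the only previous proof. It has seven appendices and more than twenty program listings for interval arithmetic and polynomial positivity. For the Sherrington–Kirkpatrick model, Lopatto [L] proved that the support is an interval, using maximum principles and a covariance identity.

**What is new.** The theorem is Zhou's; the contribution here is the proof. It uses no result of [Z1], [Z2] or [L] as an input. Its numerical content is two rapidly convergent sums, one beta integral, and calculator arithmetic. There are three simplifications.

- Optimality at the *first* positive support point forces a curvature parameter to be large (Lemma 2). This parameter is monotone, so a completion of squares excludes every later gap (Lemma 3). This replaces the contact–fold certificates and the homotopy argument of [Z2].
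- Transversality at the second transition follows from a sign-change lemma applied to an entropy and a Fisher information (Lemmas 6 and 7). This replaces the certified Jacobian estimates.
- Convexity lets us check optimality of two-atom measures only near the positive atom. No global sign analysis is needed.

**Borrowed ideas.** The inequalities in Lemma 1 come from [L] and [Z2], and identity (8) is a rearrangement of the covariance identity in those papers. The moment constant $9/5$ is also used in [Z2]. Lemma 5 is a classical argument in the style of [KN]. All of these are proved below.

## 2. Setting and standard facts

We use the time $t=\xi'(u)\in[0,t_\beta]$, where $t_\beta=p\beta^2$, and regard measures as measures in $t$. The overlap is then
$$g(t)=(t/t_\beta)^{1/P}.$$

Let $\mu$ be a compactly supported probability measure on $[0,\infty)$, and let $m(t)=\mu[0,t]$. Let $U$ solve
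$$U_t=-\tfrac12(U_{xx}+mU_x^2),\qquad U=\log\cosh x-t/2\quad\text{for }t\ge\max\operatorname{supp}\mu .$$
Put $B=U_x$ and $C=U_{xx}$. Let $dX=mB(t,X)\,dt+dW$ with $X_0=0$, and define
$$Q(t)=\mathbb E B(t,X_t)^2,\qquad f_\mu(t)=\int_0^t(Q-g).$$
Note that $Q$ does not depend on $\beta$. The Parisi functional of a measure on $[0,t_\beta]$ is
$$\mathcal P_\beta(\mu)=\log2+U(0,0)+\frac{t_\beta}2-\frac12\int_0^{t_\beta}mg\,dt .$$

A *plateau* is an open interval on which $m$ is a positive constant. On functions of $(t,x)$, a prime means $\partial_x$. We quote three standard facts.

**(F1)** [AC1, Propositions 1–3] The function $U$ is even in $x$, with $|B|\le1$ and $0<C\le1$. Its $x$-derivatives of positive order are bounded and continuous. Expectations of polynomials in these derivatives at $(t,X_t)$ are jointly continuous in $(t,\mu)$, for weak convergence on a bounded interval. Moreover $Q'=\mathbb EC^2$. On a plateau, Itô's formula gives
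$$Q''=\mathbb E[C'^2-2mC^3],\qquad Q'''=\mathbb E[C''^2-12mCC'^2+6m^2C^4].\tag{1}$$

**(F2)** [AC2; C, Theorem 2] The functional $\mathcal P_\beta$ is continuous and strictly convex. Its derivative at $\mu$ in the direction $\tilde\mu-\mu$ is $-\frac12\int f_\mu\,d(\tilde\mu-\mu)$. Thus $\mu=\mu_\beta$ exactly when $\mu$ is supported on the maximizers of $f_\mu$ in $[0,t_\beta]$. By uniqueness, $\mu_\beta$ is weakly continuous in $\beta$.

**(F3)** [AC1, Theorems 1 and 2] The support of $\mu_\beta$ contains $0$, and $\mu_\beta$ has a smooth density on any open interval contained in its support.

For $\mu=\mu_\beta$ we therefore have $f_\mu\le0$, with equality on the support. Since $Q(t)\le t<g(t)$ for small $t>0$, the origin is isolated in the support, locally uniformly in $\beta$. Since $Q(t_\beta)<1=g(t_\beta)$, the point $t_\beta$ is not in the support. Hence at every positive support point $t$,
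$$Q(t)=g(t),\qquad Q'(t)\le g'(t),\qquad \int_0^tQ=\frac Pp\,tQ(t).\tag{2}$$

"Chebyshev's inequality" will mean that two nondecreasing functions of one variable have nonnegative covariance.

## 3. Shape inequalities

In this section $\mu$ is finitely supported and has an atom at $0$. Write the density of $X_t$ as $e^{mU-V}$, and set
$$a=mC,\quad b=mB,\quad z=-\frac{C'}{2C},\quad j=z'-a,\quad a_0=a(t,0).$$
Thus $a'=-2az$, $b'=a$ and $(z-b)'=j$.

**Lemma 1.** *For $t,x>0$:*

1. *$j\ge0$, $z\ge b$, and $-2zj\le j'\le zj$;*
2. *$a+b^2\le a_0\le a+z^2$ and $b\le a_0x$, and $C(t,0)$ is nondecreasing in $t$;*
3. *$z/b$ is nondecreasing and $a(z-b)/b$ is nonincreasing in $x$;*
4. *$V'''\le0$, $V''\ge1/t$, and $V'/b$ is nondecreasing in $x$.*

*Proof.* We use the following standard maximum principle. Suppose $h$ is bounded and $h_t\ge\frac12h''+\mathsf bh'+\mathsf ch$, where $\mathsf c$ and $x\mathsf b/(1+x^2)$ are bounded above. If $h\ge0$ initially, then $h$ stays nonnegative. This holds on $\mathbb R$, and on $[0,\infty)$ when $h(t,0)=0$.

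The required boundedness is routine. The drift of $X$ is bounded, so the Feynman–Kac formula gives $C\asymp e^{-2|x|}$ and, by induction on $k$, $\partial_x^kC=O(e^{-2|x|})$. Hence $z$ and its derivatives are bounded. Next, $e^{-V}$ solves the heat equation on plateaus, and $V$ jumps by $d\,U$ at an atom of mass $d$. So $e^{-V}$ is the heat kernel times a Brownian bridge average of $\exp(-\sum_i d_iU(t_i,\cdot))$. It follows that $V'-x/t$ and its derivatives are bounded.

(1) Let $\mathcal L=-\partial_t-\frac12\partial_x^2+(2z-b)\partial_x$. On a plateau the PDE gives $\mathcal Lz=\mathcal Lb=2az$. We also have
$$(\mathcal Lh)'=\mathcal Lh'+(a+2j)h',\qquad \mathcal L(zj)=z\mathcal Lj+j\mathcal Lz-z'j'.$$
For $\gamma=zj-j'$ and $\zeta=2zj+j'$, these rules give
$$\begin{aligned}\mathcal Lj&=-(a+2j)j,\\ \mathcal L\gamma&=-(a+5j)\gamma+3zj^2,\\ \mathcal L\zeta&=-4(a+2j)\zeta+12(a+j)zj.\end{aligned}$$
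Above the support, $j=0$. Crossing an atom of mass $d$ backward in time adds $dC$ to $j$, adds $3dzC$ to $\gamma$, and leaves $\zeta$ unchanged. The maximum principle in backward time gives $j\ge0$. Hence $z\ge b>0$ for $x>0$, and then $\gamma,\zeta\ge0$.

(2) These follow from $(a+b^2)'=-2a(z-b)$, $(a+z^2)'=2zj$, $a'\le0$, and $C_t(t,0)=(Cj)(t,0)$.

(3) Since $(j/a)'=\zeta/a\ge0$, the function $z-b$ is convex as a function of $b$. It vanishes at $0$, so $z/b$ is nondecreasing. Next,
$$\Big(\frac{a(z-b)}b\Big)'=-\frac a{b^2}\big[(2zb+a)(z-b)-jb\big].$$
The bracket vanishes at $0$ and has derivative $2z'(z-b)b+(2zj-j')b\ge0$.

(4) The claims hold on the first plateau, where $V'=x/t$ and $B$ is concave. The function $h=-V'''$ solves $h_t=\frac12h''-V'h'-3V''h$ and jumps by $-dC'\ge0$ at atoms. So $V'''\le0$. The function $V'-x/t$ is then concave and bounded on $[0,\infty)$, hence nondecreasing.

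Finally, $\varrho=V'/B$ jumps by a constant at each atom, and on plateaus it satisfies
$$\varrho_t=\tfrac12\varrho''+(C/B-V')\varrho'-C\varrho^2-E\varrho,\qquad E=a+2a(z-b)/b .$$
Differentiate in $x$. The equation for $\varrho'$ has zeroth-order coefficient $(C/B)'-V''-2C\varrho-E\le0$. Its source is $-C'\varrho^2-E'\varrho$, which is nonnegative by (3). Since $xC/B\le1$, the maximum principle gives $\varrho'\ge0$. ∎

## 4. The positive part of the support is connected

Keep $\mu$ as in Section 3 and fix $t$ in a plateau. Let $\nu$ be the probability measure with density proportional to $C^2e^{mU-V}$, and put
$$n=V'+z-b,\qquad \Phi=2z^2-a,\qquad c=-\nu[\Phi].$$
Integration by parts and (1) give
$$\nu[h']=\nu[h(n+3z)],\tag{3}$$
$$(\log Q')'=-2c,\qquad \tfrac12(\log Q')''=\nu\big[2(a+j-2z^2)^2-24az^2+3a^2\big]-2c^2 .\tag{4}$$

The next two lemmas hold for any $\mu$ with an atom at $0$. In their proofs we approximate $\mu$ by finitely supported measures with the same plateau. By (F1), $C(t,0)$ and $Q',Q'',Q'''$ converge there. The same approximation shows that
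$$\ell(t)=t\,m(t)\,C(t,0)$$
is nondecreasing. Put $\ell_3=2$, and $\ell_p=p$ for $p\ge4$.

**Lemma 2.** *If $(0,\tau)$ is a plateau and $\int_0^\tau Q\ge\frac Pp\tau Q(\tau)$, then $\ell(\tau-)>\ell_p$.*

*Proof.* We claim that for $t<\tau$,
$$(\log Q')'\ge-\frac{a_0}2-\frac{3a_0}{2(1+3a_0t)}.\tag{5}$$
It suffices to prove this for finitely supported $\mu$. Here $V'=x/t$, so (3) with $h=b$ and $h=x$ gives
$$\nu[a]=\nu[b(x/t+4z-b)],\qquad 1=\nu[x(x/t+4z-b)]\ge\Big(\frac1{a_0t}+3\Big)\nu[bx].$$
Use the first identity on three quarters of $\nu[a]$, and $a\le a_0-b^2$ on the remaining quarter. Then
$$c\le\frac{a_0}4+\frac3{4t}\nu[bx]-\nu[(z-b)(2z-b)]\le\frac{a_0}4+\frac{3a_0}{4(1+3a_0t)},$$
which is (5).

Let $\varphi(s)=e^{-s/2}(1+3s)^{-1/2}$, and let $M(l)$ be the mean of the density proportional to $\varphi$ on $[0,l]$. The function $M$ is increasing, and
$$\int_0^l(3s-2)\varphi(s)\,ds=2\big(1-\sqrt{1+3l}\,e^{-l/2}\big).$$
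At $l=2$ this is positive because $7<e^2$, so $M(2)>2/3$. At $l=4$ it exceeds $1$, while $\int_0^4\varphi\le(\frac13\log13)^{1/2}<1$ by Cauchy–Schwarz. So $M(4)>1$. In all cases $M(\ell_p)>\ell_p/p$.

Suppose $\ell(\tau-)\le\ell_p$. Then $a_0\le k:=\ell_p/\tau$ on $(0,\tau)$, so (5) says that $Q'(t)/\varphi(kt)$ is nondecreasing. By Chebyshev's inequality,
$$\tau-\frac{\int_0^\tau Q}{Q(\tau)}=\frac{\int_0^\tau tQ'}{\int_0^\tau Q'}\ge\frac{M(\ell_p)}k>\frac\tau p .$$
This contradicts the hypothesis. ∎

**Lemma 3.** *Suppose that $t$ lies in a plateau, $\ell=\ell(t)>2$, and $t(\log Q')'>-\ell/4$. Then $t^2(\log Q')''\ge\ell/4$.*

*Proof.* The hypotheses are open and the conclusion is closed, so we may assume that $\mu$ is finitely supported.

*A moment inequality.* Under $\nu$, the variable $|b|$ has a nonincreasing density, because the logarithmic $x$-derivative of that density is $-(n+z)$. So $|b|$ is a mixture of uniform variables on intervals $[0,r]$, and $\nu[b^4]\ge\frac95\nu[b^2]^2$.

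By Lemma 1, $z^2/b^2$ and $n^2/b^2$ are nondecreasing in $|x|$. Chebyshev's inequality under the weights $b^4$ and then $b^2$ gives
$$\nu[z^2n^2]\ge\frac{\nu[b^2z^2]\,\nu[b^2n^2]}{\nu[b^4]}\ge\frac{\nu[b^4]}{\nu[b^2]^2}\,\nu[z^2]\nu[n^2]\ge\frac95\,\nu[z^2]\nu[n^2].\tag{6}$$

*An identity.* Put $\Psi=z^2+zn-j$ and $\Lambda=\frac12(a+z^2)-j$. For $x>0$,
$$\Phi'=z(6a+4j),\qquad \Lambda'=\gamma,\qquad \Psi'=(2z+n)z'+zV''+\gamma\tag{7}$$
are all nonnegative. We claim that
$$\tfrac12(\log Q')''=\nu[j^2-jzn]+\tfrac12\operatorname{Cov}_\nu(\Phi,n^2-V'')+\operatorname{Cov}_\nu(\Psi,\Lambda).\tag{8}$$

Since $\Phi+\Psi=z(n+3z)-z'$, formula (3) gives $\operatorname{Cov}_\nu(\Phi+\Psi,\Lambda)=\nu[z\gamma]$. So the right side of (8) equals
$$\nu[j^2-jzn+z\gamma]+\tfrac12\operatorname{Cov}_\nu(\Phi,K),\qquad K=n^2-n'+3j-a-z^2 .$$
Taking $h=n$ and $h=z$ in (3) gives $\nu[K]=-4c$. Taking $h=\Phi n$ gives $\nu[\Phi(n^2-n')]=\nu[zn(9a+4j-6z^2)]$. The right side of (8) is therefore
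$$\nu\big[j^2+z\gamma+\tfrac12\Phi(3j-a-z^2)+zn(\tfrac92a+j-3z^2)\big]-2c^2 .$$
Eliminate $n$ by three more instances of (3):
$$\nu[zna]=\nu[a(z'-5z^2)],\quad \nu[znj]=\nu[j(z'-2z^2)-z\gamma],\quad \nu[z^3n]=3\nu[z^2(z'-z^2)].$$
The result is $\nu[5a^2+4aj+2j^2-32az^2-8jz^2+8z^4]-2c^2$, which agrees with (4). This proves (8).

*The estimate.* Put $v=\nu[z^2]$ and $w=\nu[zn]$. Then $\nu[a]=2v+c$, and (3) with $h=z$ gives $\nu[j]=v-c+w$.

By Chebyshev's inequality and (6), the two covariance terms in (8) sum to at least $\operatorname{Cov}_\nu(z^2,n^2)\ge\frac49\nu[z^2n^2]$. Hence, using (6) again,
$$\tfrac12(\log Q')''\ge\nu[(j-\tfrac12zn)^2]+\tfrac7{36}\nu[z^2n^2]\ge(v-c+\tfrac12w)^2+\tfrac7{20}w^2 .$$

By Lemma 1, $3v+c=\nu[a+z^2]\ge\ell/t$. By hypothesis, $tc<\ell/8$. Therefore $tv\ge7\ell/24$ and $t(v-c)\ge\ell/6$. For $x>0$ we also have
$$n\ge x/t+z-b\ge b/\ell+z-b\ge z/\ell,$$
so $tw\ge7/24$. Thus
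$$\tfrac12t^2(\log Q')''\ge\Big(\frac\ell6+\frac7{48}\Big)^2+\frac7{20}\Big(\frac7{24}\Big)^2\ge\frac\ell8 .$$
For the last step, the middle expression exceeds $0.259$ at $\ell=2$ and has slope greater than $1/8$ for $\ell\ge2$. ∎

**Proposition 4.** *For every $\beta$, the support of $\mu_\beta$ is either $\{0\}$ or $\{0\}\cup[s,s']$ with $0<s\le s'<t_\beta$.*

*Proof.* Suppose there is a gap between two positive support points. Apply Lemma 2 at the first positive support point. Since $\ell$ is nondecreasing, on the gap we have $\ell>\ell_p\ge4(1-1/P)\ge2$.

By (2), $Q'/g'\le1$ at both ends of the gap, and $Q'-g'$ has integral zero over it. So $Q'/g'$ has an interior maximum. At that point,
$$t(\log Q')'=-(1-1/P)>-\ell/4,\qquad t^2(\log Q')''\le1-1/P<\ell/4 .$$
This contradicts Lemma 3. ∎

## 5. Two-atom measures

Now consider $\mu=m\delta_0+(1-m)\delta_t$ with $0<m\le1$ and $t>0$. Write
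$$L=\log\cosh x,\quad S=\operatorname{sech}^2x,\quad T=\tanh^2x,\quad Y=x\tanh x,\quad \psi=Y-L .$$
Then $\psi'=xS$ and $T/2\le\psi\le\log2$. On $(0,\infty)$, both $u:=\psi'/L'=2x/\sinh2x$ and $T'/L'=2S$ are strictly decreasing.

Let $\phi_t$ be the centered Gaussian density of variance $t$, and put $K_r(t)=\int\phi_t\operatorname{sech}^r$ and $Z=K_{-m}(t)$. The density of $X_t$ is $\rho=\phi_t\cosh^m/Z$. Write $\langle\cdot\rangle$ and $[\cdot,\cdot]$ for its mean and covariance, and set $\langle h\rangle_k=\langle hS^k\rangle/\langle S^k\rangle$. Define
$$q=\langle T\rangle,\quad \alpha=1-q,\quad H=m\langle L\rangle-\log Z,\quad I=m^2tq,$$
$$G=H-\frac P{2p}I,\qquad R=\frac{Pt\langle S^2\rangle}q .$$
Here $H$ is the relative entropy of $\rho$ with respect to $\phi_t$, and $I$ is the scaled relative Fisher information.

We have $Q(t)=q$ and $Q'(t)=\langle S^2\rangle$. Itô's formula for $U$ gives $H=\frac{m^2}2\int_0^tQ$. Define $\beta(m,t)$ by $p\beta^2=t/q^P$, so that $g(t)=q$. At this temperature, $f_\mu(t)=0$ exactly when $G=0$, and $Q'(t)/g'(t)=R$.

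Call $(m,t)$ *stationary* if $G=0$, and *marginal* if $G=0$ and $R=1$.

### Identities

Put $\Theta=Y+t(1-m)T$. Gaussian integration by parts gives
$$\langle Y\rangle=t(\alpha+mq),\quad [\Theta,h]=t\langle h'\tanh x\rangle,\quad \langle YS\rangle=t\langle S^2-(2-m)ST\rangle .\tag{9}$$
For $k=1,2$ and $r=2k-m$, it also gives
$$\langle Y\rangle_k\le1/r,\qquad (r+1)\langle S\rangle_k=r+\langle Y\rangle_k/t .\tag{10}$$

Let $D_\sigma=(1-\sigma)m\partial_m+2\sigma t\partial_t$ and $\chi_\sigma=L+\sigma\psi$. Differentiating at fixed $x/\sqrt t$, we get
$$D_\sigma\langle h\rangle=\sigma\langle xh'\rangle+m[\chi_\sigma,h].\tag{11}$$
The same differentiation, together with (9), gives
$$D_\sigma H=m^2[\chi_\sigma,L],\qquad D_\sigma I=m^2[\chi_\sigma,2\Theta+mtT],\qquad D_\sigma G=\frac{m^2}p[\chi_\sigma,\Xi],\tag{12}$$
where
$$\Xi=L-P\psi-\tfrac P2t(2-m)T .$$

Finally, $e^{-m^2t/2}Z$ has $t$-derivative $\frac12m(1-m)e^{-m^2t/2}K_{2-m}$ and tends to $2^{1-m}$ as $t\to\infty$. Since $K_{2-m}$ is decreasing,
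$$Z\le2^{1-m}e^{m^2t/2}\le Z+\frac{1-m}mK_{2-m}.\tag{13}$$

**Lemma 5.** *Let $h$ and $F$ be smooth even functions of polynomial growth. On $(0,\infty)$, suppose that $h$ is nonconstant, that $h'$ changes sign at most once and only from $+$ to $-$, and that $F'/L'$ is strictly increasing. If $[h,L]=0$, then $[h,F]<0$.*

*Proof.* On the half-line, $h-\langle h\rangle$ is positive exactly on an interval $(x_1,x_2)$. Since $[h,L]=0$, we must have $0<x_1<x_2<\infty$. Subtract from $F$ the affine function of $L$ that agrees with it at $x_1$ and $x_2$. This does not change $[h,F]$. By strict convexity of $F$ in $L$, the remainder is negative on $(x_1,x_2)$ and positive outside $[x_1,x_2]$. ∎

### Locating the marginal points

**Lemma 6.** *(a) At a stationary point, $I>1.858$ if $p=3$, and $I>0.8p$ if $p\ge4$.*

*(b) At a marginal point, $m<1/2$ and $t>7$.*

*Proof of (a).* We first reduce to $m=1$. By (12), $H$ is strictly increasing in $m$ and in $t$, and it tends to $0$ as $t\to0$. So the level curve of $H$ through $(m,t)$ reaches a point $(1,t_1)$.

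The tangent to this curve, directed towards smaller $m$, is $D_1-\kappa D_0$, where $[Y-\kappa L,L]=0$. Apply Lemma 5 with $h=Y-\kappa L$ and $F=-(2\Theta+mtT)$. It shows that $I$ increases in this direction. Hence
$$I(m,t)\ge I(1,t_1)=t_1Q_0(t_1),\qquad G(1,t_1)\ge0,$$
where $Q_0$ is the function $Q$ of $\delta_0$.

For $p\ge4$, Lemma 2 applied to $\delta_0$ gives $t_1>p$. Since $Q_0$ is increasing, it remains to show that $Q_0(2.3)>0.808$, and that $t_1>2.3$ when $p=3$.

Take $(m,t)=(1,2.3)$ and put $\eta=\log2-\psi$. The function $\operatorname{sech}$ has positive Fourier transform. So does $\eta\cosh$, because $(1-\partial_x^2)(\eta\cosh)=\operatorname{sech}$. This property survives multiplication by a Gaussian. By Poisson summation, the integral of each function in the table is therefore at most its sum over $\mathbb Z$. The entries are rounded up.

| $x$ | $0$ | $1$ | $2$ | $3$ | $4$ | sum over $x\ge5$ |
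|---|---|---|---|---|---|---|
| $e^{-x^2/4.6}\operatorname{sech}x$ | 1 | .5215 | .1115 | .0141 | .0012 | .0001 |
| $e^{-x^2/4.6}\,\eta(x)\cosh x$ | .6932 | .4536 | .1421 | .0247 | .0026 | .0002 |

The normalizing constant is $\sqrt{2\pi t}\,e^{t/2}>12$. So $\alpha<0.192$ and $\langle\eta\rangle<0.162$. This gives $Q_0(2.3)>0.808$. For $p=3$ it also gives, by (9),
$$G(1,2.3)=\frac{2.3}6-\log2+\langle\eta\rangle+\frac{2.3}3\alpha<0 .$$

Finally, $G(1,t)\ge0$ says that the density proportional to $s\mapsto Q_0'(ts)$ on $[0,1]$ has mean at most $1/p$. Since $Q_0'(t)=e^{-t/2}K_3(t)$, we have
$$t(\log Q_0')'=-t/2-\tfrac32\langle Y\rangle_2,$$
which decreases in $t$. By Chebyshev's inequality, that mean is nonincreasing in $t$. Hence $t_1>2.3$.

*Proof of (b).* Suppose $m\ge1/2$, and put $y=m^2t=I(1+\alpha/q)$. For $p\ge4$, part (a) gives $y>0.8p$. For $p=3$, the equation $R=1$ and (10) give
$$q/\alpha=2t\langle S\rangle_1\le\tfrac65t+1\le4.8y+1 .$$
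So $y>1.858\,(1+1/(4.8y+1))$, which forces $y>2.03$.

We now bound $y$ from above. Put $J_r=\int\operatorname{sech}^r$. The function $e^{rx^2/2}\operatorname{sech}^rx$ increases in $|x|$. Its Gaussian average at variance $t/(1+rt)$ is therefore at most its average at variance $1/r$. That is,
$$K_r(t)\le J_r/\sqrt{2\pi(t+1/r)} .$$
The equation $R=1$ reads $Z=K_{2-m}+PtK_{4-m}$. Inserting this in (13), and using $m^2/r\ge1/16$, gives
$$2\sqrt{2\pi(y+1/16)}\;e^{y/2}\le2^m\big(Py\,J_{4-m}/m+J_{2-m}\big).$$

The right side is a sum of log-convex functions of $m$, so it is largest at $m=1/2$ or $m=1$. Its values there are $\sqrt2J_{3/2}(1.2Py+1)$ and $\pi(Py+2)$. Here $J_{3/2}=\sqrt\pi\,\Gamma(3/4)/\Gamma(5/4)<2.397$. Since $Py>4$, we obtain
$$5\sqrt{y+1/16}\;e^{y/2}\le3.39\,(1.2Py+1).\tag{14}$$

The ratio of the left side to the right side increases for $y\ge2$. So it suffices to see that (14) fails at our lower bounds for $y$.

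- For $p=3$ and $y=2.03$, the left side exceeds $19.95$ and the right side is below $19.91$.
- For $p\ge4$ and $y=0.8p$, drop the $1/16$. At $p=4$ the left side exceeds $44$ and the right side is below $43$. Passing from $p$ to $p+1$ multiplies the ratio by at least $e^{0.4}(p-1)/\sqrt{p(p+1)}\ge3e^{0.4}/\sqrt{20}>1$.

Hence $m<1/2$, and $t>I/m^2>7$. ∎

### Transversality

**Lemma 7.** *Let $(m,t)$ be marginal.*

*(a) Near $(m,t)$, the stationary points form a smooth curve along which $\beta$ and $R$ increase strictly together.*

*(b) At $t$, the function $\log(Q'/g')$ has a positive left derivative and a negative right derivative.*

*Proof.* By Lemma 6, formula (10) and $R=1$,
$$m<\frac12,\quad t>7,\quad \frac\alpha q=\frac1{Pt\langle S\rangle_1}\le\frac5{6t},\quad \langle T\rangle_2=\frac{1-\langle Y\rangle_2/t}{5-m}\in\Big[\frac16,\frac29\Big].\tag{15}$$
Put $\sigma_*=1+t/2$.

*Step 1: $[\psi,L]\le[T,L]$.* Let $A(x)=\int_0^x(\langle L\rangle-L)\rho$, which is positive for $x>0$. Then
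$$[T-\psi,L]=2\int_0^\infty S\,(2\tanh x-x)\,A\,dx .$$
The ratio $A/\sinh x$ is decreasing. Indeed, $A'/\cosh x$ decreases as long as it is positive, and afterwards $A$ itself decreases. The factor $2\tanh x-x$ changes sign once, from $+$ to $-$, and
$$\int_0^\infty S\,(2\tanh x-x)\sinh x\,dx=\frac\pi2-\frac\pi2=0 .$$
Hence $[T-\psi,L]\ge0$.

*Step 2: $D_\sigma G>0$ for $0\le\sigma\le\sigma_*$.* By (9), $[\Theta,\Xi]=tq(1-R)=0$. Choose $\kappa$ so that $h=\Theta-\kappa\chi_\sigma$ satisfies $[h,L]=0$. Since $\sigma-1\le t(1-m)$, Step 1 gives $\kappa\ge1$. Now
$$h'/L'=(1-\kappa)+(1-\kappa\sigma)u+2t(1-m)S .$$
If $\kappa\sigma\le1$, this is strictly decreasing. Otherwise it is strictly decreasing after division by $S$, because $u/S=x\coth x$ increases. Also $\Xi'/L'$ is strictly increasing. So Lemma 5 gives $-\kappa[\chi_\sigma,\Xi]=[h,\Xi]<0$, and (12) gives the claim.

*Step 3: $D_0R<0<D_{\sigma_*}R$.* The first inequality is Chebyshev's. For the second, note that $\chi_{\sigma_*}=Y+t\psi/2$. By (11), (9) and $\psi\le\log2$,
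$$\begin{aligned}D_{\sigma_*}\log R\ \ge\ &t+2-(2t+4-m)\langle Y\rangle_2-\big((t+2-m)\langle Y\rangle_1+mt\big)\frac\alpha q\\ &-m^2t-\frac{mt}2\big(\log2-\langle\psi\rangle_2\big).\end{aligned}$$
We have $\langle\psi\rangle_2\ge\frac12\langle T\rangle_2\ge\frac1{12}$. By (10) and (15), the right side is at least
$$t+2-\Big(1+\frac{4t}7\Big)-\Big(1+\frac{7t}6\Big)\frac5{6t}-\frac t4-\frac t4\Big(\log2-\frac1{12}\Big)>\frac t{40}-\frac5{6t}>0 .$$

*Step 4: the curve.* Step 2 with $\sigma=0$ and $\sigma=1$ gives $\partial_mG,\partial_tG>0$. So $\{G=0\}$ is locally a smooth curve on which $m$ decreases as $t$ increases. Its tangent in this direction is $D_{\sigma_*}-\lambda D_0$, with $\lambda>0$ by Step 2. By Step 3, $R$ increases along it.

Next, $\partial_mq>0$, and (9) and (11) give
$$\partial_tq=\langle S^2\rangle-(1-m)\big(2\langle ST\rangle+\tfrac m2[T,T]\big)<\langle S^2\rangle=\frac q{Pt}.$$
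So $p\beta^2=t/q^P$ increases with $t$ and decreases with $m$. It therefore increases along the curve too. This proves (a).

*Step 5: the corner.* By (1), (10) and (15), the left derivative of $\log Q'$ at $t$ is
$$\langle4T-2mS\rangle_2\ge5\langle T\rangle_2-1\ge-\langle Y\rangle_2/t>-\frac1{2t}.$$
The right derivative is $\langle4T-2S\rangle_2=6\langle T\rangle_2-2\le-\frac23<-\frac1t$. Since $(\log g')'=-(1-1/P)/t$, this proves (b). ∎

## 6. Proof of the theorem

**The first transition.** By (F2), $\mu_\beta=\delta_0$ if and only if $\int_0^t(Q_0-g)\le0$ for all $t\ge0$. Times beyond $t_\beta$ add no constraint, because $g\ge1$ there. The function $g$ decreases continuously in $\beta$. The condition holds when $p\beta^2\le1$, since $Q_0(t)\le\min(t,1)$, and it fails for large $\beta$. So it holds exactly on an interval $(0,\beta_1]$ with $\beta_1<\infty$.

Let $\mathcal F$ be the set of $\beta$ for which $\operatorname{supp}\mu_\beta=\{0\}\cup[s,s']$ with $s<s'$. By Proposition 4, outside $\mathcal F$ the Parisi measure has the form $m\delta_0+(1-m)\delta_t$. This form is preserved by weak limits, so $\mathcal F$ is open.

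**All large $\beta$ belong to $\mathcal F$.** Suppose $\mu_\beta$ has exactly two atoms. By (2), $(m,t)$ is stationary, $R\le1$, and $\beta=\beta(m,t)$. By (9) and (13),
$$H=I+mt\alpha-m\langle\psi\rangle-\log Z\ge I/2-\log2,$$
so $I\le2p\log2$. Lemma 6(a) gives $t>1$, so $q\ge\int T\phi_1>0$. Thus $m^2t=I/q$ is bounded in terms of $p$, and so is $Z$, by (13). Now $1\ge R\ge tK_4(t)/Z$, while $tK_4(t)\to\infty$ as $t\to\infty$. Hence $t$ is bounded, and so is $p\beta^2=t/q^P$.

**Boundary points of $\mathcal F$.** Let $\beta^{(i)}\in\mathcal F$ converge to $\beta_*\notin\mathcal F$. Along a subsequence, the positive parts $[s_i,s_i']$ of the supports converge to an interval $[s,s']$ with $s>0$. On $[s_i,s'_i]$ we have $f=0$, $Q=g$ and $Q'=g'$. By (F1), the same identities hold for $\mu_{\beta_*}$ on $[s,s']$.

If $\mu_{\beta_*}=\delta_0$, then $(1,s)$ is marginal, contrary to Lemma 6(b). Hence $\mu_{\beta_*}=m\delta_0+(1-m)\delta_t$ with $0<m<1$ and $t\in[s,s']$, and $(m,t)$ is marginal. Lemma 7(b) then forces $s=s'=t$.

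We claim that the $\beta^{(i)}$ cannot approach $\beta_*$ from below. Suppose they do. Lemma 7(a) gives stationary points $(m_i,t_i)\to(m,t)$ with $\beta(m_i,t_i)=\beta^{(i)}$ and $R<1$. Let $\tilde\mu_i$ be the corresponding two-atom measures.

By Lemma 7(b), (1) and (F1), there is $\delta>0$ with the following property for all large $i$. The ratio $Q'/g'$ of $\tilde\mu_i$ increases on $[t_i-\delta,t_i]$ and decreases on $[t_i,t_i+\delta]$. Its value at $t_i$ is $R<1$, so $f_{\tilde\mu_i}$ is concave on $[t_i-\delta,t_i+\delta]$. Both $f_{\tilde\mu_i}$ and its derivative vanish at $t_i$, so $f_{\tilde\mu_i}\le0$ on this interval.

For large $i$ this interval contains $[s_i,s_i']$. Thus $f_{\tilde\mu_i}\le0$ on $\operatorname{supp}\mu_{\beta^{(i)}}$, while $f_{\tilde\mu_i}=0$ on $\operatorname{supp}\tilde\mu_i$. By convexity (F2),
$$\mathcal P_{\beta^{(i)}}(\mu_{\beta^{(i)}})\ge\mathcal P_{\beta^{(i)}}(\tilde\mu_i)-\frac12\int f_{\tilde\mu_i}\,d(\mu_{\beta^{(i)}}-\tilde\mu_i)\ge\mathcal P_{\beta^{(i)}}(\tilde\mu_i).$$
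Uniqueness gives $\mu_{\beta^{(i)}}=\tilde\mu_i$. This contradicts $\beta^{(i)}\in\mathcal F$ and proves the claim.

**Conclusion.** The set $\mathcal F\subset(\beta_1,\infty)$ is open and nonempty, and none of its components has a finite right endpoint. So $\mathcal F=(\beta_2,\infty)$ for some $\beta_2\ge\beta_1$. We showed that the Parisi measure at a boundary point of $\mathcal F$ is not $\delta_0$, so $\beta_2>\beta_1$.

For $\beta_1<\beta\le\beta_2$ the Parisi measure therefore has exactly two atoms. Returning to the overlap variable $g(t)$, Proposition 4 places the positive part of the support in $(0,1)$, and (F3) gives the smooth density. The three phases determine $\beta_1$ and $\beta_2$ uniquely. ∎
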